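\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title[Stable continuity of composition operators]{Stable continuity of composition operators on the Hardy spaces of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\DD{\mathbb D}
\def\CC{\mathbb C}
\def\Sd{\mathcal S_d}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
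\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
In every dimension $d$, we give a condition on the first two derivatives of a self-map of the polydisc under which this map, and all its $\mathcal C^2$-small perturbations, induce bounded composition operators on $H^p(\DD^d)$. The condition is also necessary for this property, for all symbols if $d\leq4$ and for all symbols with balanced contact points if $d\geq5$. For $d=3$ it is Bayart's criterion. We prove a parallel theorem for compactness, and we characterize all compact composition operators with $\mathcal C^2$ symbols on the Hardy spaces of the bidisc and the tridisc.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of a domain acts on holomorphic functions by $C_\phi f=f\circ\phi$. The basic problem is to read from $\phi$ whether $C_\phi$ is continuous on a given space. On the Hardy spaces of the disc there is no condition, by Littlewood's theorem. On the ball, Wogen \cite{Wo88} found a criterion for smooth symbols. It is valid in all dimensions and uses two derivatives of $\phi$ at the points which are mapped to the boundary.

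On the polydisc, progress has been made one dimension at a time. Koo, Stessin and Zhu \cite{KSZ08} obtained a necessary condition, and Bayart \cite{Bay11} treated affine symbols. Kosi\'nski \cite{Ko23} showed that it is sufficient that, at each point of the torus, the components of modulus one have independent gradients. On the bidisc this is also necessary. On the tridisc it is not, and Bayart \cite{Bay23} found the exact condition, in terms of the signatures of two quadratic forms. His paper ends with two problems: continuity for $d\geq4$, and a complete description of compactness for $d=2,3$. Later work by Bayart and Dorval \cite{BD26} and by Dorval \cite{Do26} is mainly concerned with weighted Bergman spaces, where first derivatives suffice once the weight is large compared with $d$. For $H^2(\DD^d)$ with $d\geq4$, we know of no earlier second order criterion.

As Bayart anticipated, two derivatives no longer decide continuity when $d=4$ (Example \ref{ex:four}). We therefore study \emph{stable continuity}, that is, the continuity of $C_\psi$ for every self-map $\psi$ which is $\mathcal C^2$-close to $\phi$. On the tridisc this turns out to be the same as the continuity of $C_\phi$, and it is in this form that Bayart's theorem extends to all dimensions.

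Our main result is Theorem \ref{thm:main}. Two extreme cases give an idea of it. Suppose that, at a point of $\TT^d$, exactly $k$ components of $\phi$ have modulus one, and that their gradients have rank $k-c$ and common kernel $K$.
\begin{itemize}
\item If the moduli of these components have definite Hessians on $K$, the condition at this point is $k+c\leq d$.
\item If these Hessians vanish on $K$, one looks at the arguments of the components. Each nontrivial combination of the arguments with zero gradient must have a Hessian which is definite on a subspace of $K$ of dimension $c+1$.
\end{itemize}
The general condition is sufficient for every $\mathcal C^2$ symbol, on every $H^p(\DD^d)$. We prove that it is necessary for stable continuity at all points if $d\leq4$, and at all points which we call balanced if $d\geq5$. At the remaining points, which require $3\leq k\leq d-2$ and a double degeneracy, we only obtain a necessary condition of the same form. Section \ref{sec:compact} contains the corresponding theorem for compactness, and a full solution of Bayart's second problem (Corollary \ref{cor:compact}).

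Estimates for Carleson boxes do not imply the embedding theorem on the polydisc \cite{Ca74}, so we prove Chang's open set condition \cite{Ch79} directly. The proof is an induction on $k$ which alternates rescaling with the removal of variables, in the manner of Fefferman and Phong \cite{FP78}. For the converse we perturb the boundary values of $\phi$ by real methods, and then make the perturbation holomorphic. This step is related to peak interpolation on the polydisc \cite{SS84}.

\medskip

{\sc Organization of the paper.} The main theorem is stated in Section \ref{sec:statement}, and Section \ref{sec:prelim} gathers some tools. Section \ref{sec:perturb} constructs the perturbations and Section \ref{sec:volume} proves the volume estimates. They are combined in Section \ref{sec:proof}. Section \ref{sec:examples} makes the condition explicit in several cases, and Section \ref{sec:compact} is about compactness.

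\medskip

{\sc Notations.} The set $\Sd$ of holomorphic self-maps of $\DD^d$ which are $\mathcal C^2$ on $\overline{\DD}^d$ carries the $\mathcal C^2$ topology. The exponent $p\in(0,\infty)$ is fixed. We write $\vol$ for Lebesgue measure, $\RR^0$ being a point of volume one, and $\sigma_d$ for Haar measure on $\TT^d$. We set $e=(1,\dots,1)$, $\xi e^{ix}=(\xi_le^{ix_l})_l$ and $u_J=(u_j)_{j\in J}$. A quadratic form and its polar form are denoted by the same letter.

\section{Terminology and the main theorem}\label{sec:statement}

Let $\phi\in\Sd$. We call $\phi$ \emph{stably continuous} (resp. \emph{stably compact}) if $C_\psi$ is continuous (resp. compact) on $H^p(\DD^d)$ for all $\psi$ in a neighbourhood of $\phi$ in $\Sd$.

For $\xi\in\TT^d$ let $I=I(\xi)=\{j:\ |\phi_j(\xi)|=1\}$. We call $\xi$ a \emph{contact point} if $I\neq\varnothing$. For $j\in I$ and small $x\in\RR^d$, write
\begin{equation}\label{eq:uv}
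\phi_j(\xi e^{ix})=\phi_j(\xi)\exp\big(iu_j(x)-v_j(x)\big),
\end{equation}
with $u_j,v_j$ real and zero at the origin. As $v_j\geq0$, we have
\begin{equation}\label{eq:forms}
u_j(x)=L_j(x)+G_j(x)+o(|x|^2),\qquad v_j(x)=V_j(x)+o(|x|^2),
\end{equation}
where $L_j$ is a linear form, $G_j$ and $V_j$ are quadratic forms, and $V_j\geq0$. By the Julia--Carath\'eodory theorem, the coefficients of $L_j$ are nonnegative and not all zero. Put
$$\Lambda=\Big\{\lambda\in\RR^I:\ \sum_j\lambda_jL_j=0\Big\},\qquad K=\bigcap_{j\in I}\ker L_j,$$
$$G_\lambda=\sum_j\lambda_jG_j,\qquad V_J=\sum_{j\in J}V_j.$$

A \emph{pair} $(W,E)$ consists of subspaces $W\subset\RR^I$ and $E\subset\RR^d$. We write $(W',E')\preceq(W,E)$ if
$$W'\subset W,\qquad E'\subset E,\qquad \dim E-\dim E'\leq\dim W-\dim W'.$$
The \emph{test pairs} are the pairs $(W,E)\preceq(\Lambda,K)$. Equivalently, $W\subset\Lambda$, $E\subset K$ and $\codim E+\dim W\leq|I|$. When equality holds, $W$ and $E$ become the relation space and the kernel after a small change of the gradients.

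Given a pair and a quadratic form $V\geq0$, we define the \emph{radical} and the \emph{excess} by
\begin{align*}
\rad(W,E,V)&=\{x\in E:\ V(x)=0\text{ and }G_\lambda(x,E)=0\text{ for all }\lambda\in W\},\\
\ex(W,E,V)&=\dim E-\dim\rad(W,E,V)-2\dim W.
\end{align*}
Thus the excess compares the number of variables on which the forms depend with twice the number of relations. A \emph{nontrivial zero} is a vector $y\in E\setminus\rad(W,E,V)$ such that $V(y)=0$ and $G_\lambda(y)=0$ for all $\lambda\in W$. To such a vector we attach the pair
$$W_y=\{\lambda\in W:\ G_\lambda(y,E)=0\},\qquad E_y=\{x\in E:\ G_\lambda(y,x)=0\text{ for all }\lambda\in W\}.$$

\begin{definition}\label{def:good}
The pair $(W,E)$ is \emph{$V$-strict} if $\ex(W',E',V)>0$ for all $(W',E')\preceq(W,E)$. It is \emph{$V$-good} if either $\ex(W,E,V)>0$, or $\ex(W,E,V)=0$ and $(W_y,E_y)$ is $V$-strict for every nontrivial zero $y$.
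\end{definition}

Pairs with $W=0$ are always good. Let $\supp W$ be the set of indices $j$ such that $\lambda_j\neq0$ for some $\lambda\in W$. We consider two conditions at a contact point.
\begin{itemize}
\item[(S)] Every test pair $(W,E)$ is $V_{\supp W}$-good.
\item[(N)] Every test pair $(W,E)$ is $V_I$-good.
\end{itemize}
A contact point is \emph{balanced} if
$$K\cap\ker V_{\supp\lambda}=K\cap\ker V_I\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}.$$
At such a point (S) and (N) coincide. A point is balanced if the forms $V_j|_K$ all have the same kernel, for instance if they are all definite or all zero. It is also balanced if every proper subfamily of $(L_j)_{j\in I}$ is independent, and in particular if $|I|\leq2$. Finally, a contact point is \emph{tame} if it is balanced or if $|I|\geq d-1$. When $d\leq4$, every contact point is tame.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $0<p<\infty$ and $\phi\in\Sd$.
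\begin{enumerate}
\item If {\rm(S)} holds at every contact point, then $\phi$ is stably continuous, and the norm of $C_\psi$ on $H^p(\DD^d)$ is bounded for $\psi$ near $\phi$.
\item If $\phi$ is stably continuous, then {\rm(N)} holds at every contact point and {\rm(S)} holds at every tame contact point.
\end{enumerate}
Hence a symbol whose contact points are tame, and in particular any symbol if $d\leq4$, is stably continuous if and only if {\rm(S)} holds at all its contact points.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Boxes and tents}

Continuity and compactness will be disproved by the usual test on boxes.

\begin{lemma}\label{lem:box}
Let $\psi\in\Sd$, $J\neq\varnothing$ and $\eta\in\TT^J$. If $C_\psi$ is continuous on $H^p(\DD^d)$, then
$$\sigma_d\big(\{|\psi_j-\eta_j|\leq\delta_j,\ j\in J\}\big)\lesssim\prod_{j\in J}\delta_j.$$
If $C_\psi$ is compact and all $\delta_j$ equal $\delta$, this measure is $o(\delta^{|J|})$ as $\delta\to0$.
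\end{lemma}
\begin{proof}
The function $f=\prod_{j\in J}\delta_j^{1/p}(1+\delta_j-\overline{\eta_j}z_j)^{-2/p}$ has norm at most $1$, and $|f\circ\psi|^p\geq\prod_j(4\delta_j)^{-1}$ on the set in question. Moreover $f\to0$ locally uniformly as $\delta\to0$.
\end{proof}

Given real functions $u_j$ and $v_j\geq0$, $j\in J$, a number $M\geq1$ and an open set $\Omega\subset\RR^J$, we define a rectangle and a \emph{tent} by
$$R_M(x)=\prod_{j\in J}[u_j(x)-Mv_j(x),u_j(x)+Mv_j(x)],\qquad T_M(\Omega)=\{x:\ R_M(x)\subset\Omega\}.$$
The next lemma is the sufficiency of Chang's condition, in the form we need.

\begin{lemma}\label{lem:tent}
Let $\psi\in\Sd$, $\xi\in\TT^d$, $\eta\in\TT^J$ and $\rho<1$. Let $X\subset[-1,1]^d$ be a measurable set on which $|\psi_j(\xi e^{ix})|\leq\rho$ for $j\notin J$, and $\psi_j(\xi e^{ix})=\eta_je^{iu_j(x)-v_j(x)}$ with $|u_j|,v_j\leq1$ for $j\in J$. Assume that $\vol(X\cap T_M(\Omega))\leq A\vol(\Omega)$ for all open $\Omega\subset\RR^J$. Then, for all polynomials $f$,
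$$\int_X|f\circ\psi(\xi e^{ix})|^p\,dx\leq C(d,p,M,\rho)\,A\,\|f\|_p^p.$$
\end{lemma}
\begin{proof}
We may assume that all $\eta_j=1$. For a polynomial $g$ in the variables $z_J$, let
$$g^*(t)=\sup\{|g(e^{ia-b})|:\ b_j\geq0,\ |a_j-t_j|\leq Mb_j\text{ for }j\in J\}.$$
This function is lower semicontinuous. Since $|g|^{p/2}$ is dominated by its iterated Poisson integral, the $L^2$ bound for the iterated Hardy--Littlewood maximal function gives $\int_\Pi(g^*)^p\lesssim\|g\|_p^p$, where $\Pi=(-M-2,M+2)^J$. If $x\in X$ and $|g(e^{iu(x)-v(x)})|>\tau$, then $x\in T_M(\Pi\cap\{g^*>\tau\})$. Integrating in $\tau$, we get $\int_X|g(e^{iu-v})|^p\lesssim A\|g\|_p^p$.

If $|z_j|\leq\rho$ for $j\notin J$, subharmonicity gives $|f(z)|^p\lesssim\int|f(z_J,\zeta)|^pd\sigma_{d-|J|}(\zeta)$. It remains to take $g=f(\cdot,\zeta)$ and to integrate in $\zeta$.
\end{proof}

\subsection{Pairs}

\begin{lemma}\label{lem:pairs}
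Let $(W,E)$ be a pair, let $V\geq0$ and let $Z=\rad(W,E,V)$.
\begin{enumerate}[(a)]
\item If $E_0+Z=E$, then $(W,E_0)$ and $(W,E)$ have the same excess, and one is $V$-strict (resp. $V$-good) if and only if the other is.
\item Let $\tilde E\supset E$, and let $\tilde V\geq0$ satisfy $E\cap\ker\tilde V\subset\ker V$. Then $\ex(W,\tilde E,\tilde V)\geq\ex(W,E,V)$. If $(W,E)$ is $V$-strict (resp. $V$-good), then $(W,\tilde E)$ is $\tilde V$-strict (resp. $\tilde V$-good).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In Definition \ref{def:good}, each $E'$ may be replaced by $E'+Z$ without changing its excess. Also $E_y\supset Z$, and $(W_y,E_y)$ depends only on $y$ modulo $Z$. So the three notions depend only on the forms induced on $E/Z$. Now $\rad(W,E_0,V)=E_0\cap Z$, and $E_0/(E_0\cap Z)=E/Z$.

(b) The radical $\tilde Z=\rad(W,\tilde E,\tilde V)$ satisfies $E\cap\tilde Z\subset Z$. Hence
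$$\dim\tilde E/\tilde Z\geq\dim E/(E\cap\tilde Z)\geq\dim E/Z,$$
which is the first claim. The claim on strictness follows, because $(W',E')\preceq(W,\tilde E)$ implies $(W',E'\cap E)\preceq(W,E)$. Finally, let $(W,E)$ be $V$-good and suppose that $\ex(W,\tilde E,\tilde V)=0$. Both inequalities above are then equalities, so $E+\tilde Z=\tilde E$ and $E\cap\tilde Z=Z$. By (a) we may assume $\tilde E=E$. A nontrivial zero $y$ for $\tilde V$ is then one for $V$. So $(W_y,E_y)$ is $V$-strict, and therefore $\tilde V$-strict.
\end{proof}

\subsection{Adapted coordinates}\label{sec:adapted}

We call \emph{admissible} a $\mathcal C^2$ map $F=(u,v)$, defined on a ball of $\RR^n$, where $u$ has $k$ real components and $v$ has finitely many nonnegative components. Suppose that $F(0)=0$. Then \eqref{eq:forms} defines $L_j,G_j,V_j$, hence $\Lambda\subset\RR^k$, $K\subset\RR^n$ and the test pairs.

Choose $D\subset\{1,\dots,k\}$ such that $(L_j)_{j\in D}$ is a basis of the span of all the $L_j$. For $i\notin D$, let $\lambda^i\in\Lambda$ be the relation supported in $D\cup\{i\}$ whose $i$-th coordinate is $1$. These relations form a basis of $\Lambda$. If $\pi$ is the orthogonal projection onto $K$, then
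$$x\longmapsto(s,y)=(u_D(x),\pi x)$$
is a $\mathcal C^2$ chart near $0$, which we call \emph{adapted}. On $\{s=0\}$ we have $x=y+O(|y|^2)$ and $u_i=\lambda^i\cdot u$. Therefore
\begin{equation}\label{eq:adapted}
u_i=G_{\lambda^i}(y)+o(|y|^2)\quad(i\notin D),\qquad v_j=V_j(y)+o(|y|^2)\qquad\text{on }\{s=0\}.
\end{equation}

\section{Perturbations which destroy continuity}\label{sec:perturb}

\subsection{Real perturbations}

Let $F$ be admissible, with $F(0)=0$ and $k\leq n$, and let $V$ be the sum of all the forms $V_j$. An \emph{$\veps$-modification} of $F$ is an admissible map $F'=(u',v')$ with $F'(0)=0$, such that $F'-F$ is supported in $B(0,\veps)$ and has $\mathcal C^2$ norm at most $\veps$. Below, $\theta$ denotes a smooth cut-off function with $0\leq\theta\leq1$, equal to $1$ near $0$.

If $P$ is admissible and has the same $2$-jet as $F$ at $0$, then
\begin{equation}\label{eq:cutoff}
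F+\theta(\cdot/r)(P-F)
\end{equation}
is an $\veps$-modification for small $r$, and it equals $P$ near $0$. For $r>0$ we set
$$\Theta_r(F')=\liminf_{\delta\to0}\delta^{-k}\vol\{|x|<r:\ |F'(x)|\leq\delta\}.$$

\begin{lemma}\label{lem:flatten}
Let $(W,E)$ be a test pair of $F$ and let $\veps>0$.
\begin{enumerate}[(a)]
\item If $\ex(W,E,V)\leq0$, there is an $\veps$-modification with $\Theta_r(F')>0$ for all $r>0$.
\item If $(W,E)$ is not $V$-good, there is one with $\Theta_r(F')=\infty$ for all $r>0$.
\end{enumerate}
If $L_1\neq0$, we can have $u'_1=u_1$ in both cases.
\end{lemma}
\begin{proof}
Put $w=\dim W$. By Lemma \ref{lem:pairs}(b) we may shrink $E$ so that $\codim E=k-w$. The range of $L=(L_j)_j$ is $\Lambda^\perp$. Let $A:\RR^n\to\RR^k$ be a linear map which vanishes on $E\oplus K^\perp$ and maps $K\ominus E$ isomorphically onto a complement of $\Lambda^\perp$ in $W^\perp$. If $L_1\neq0$, we take this complement inside the first coordinate hyperplane, so that $A_1=0$. For $t\neq0$, the map $L+tA$ has kernel $E$ and range $W^\perp$. Adding $t\theta A$ to $u$, with $t$ small, does not change the quadratic forms. We may thus assume that $(W,E)=(\Lambda,K)$.

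Take adapted coordinates, with $1\in D$ if $L_1\neq0$. Split $K=Y\oplus Z$, where $Z=\rad(W,E,V)$, and write the coordinates as $(s,y,y')$ with $y\in Y$ and $y'\in Z$. Using \eqref{eq:cutoff}, replace $F$ near $0$ by its Taylor polynomial $P$ of degree two in these coordinates. This leaves $u_D$ unchanged. By \eqref{eq:adapted},
$$P(0,y,y')=(0,Q(y)),\qquad\text{where } Q=\big((G_{\lambda^i})_{i\notin D},(V_j)_j\big)\big|_Y.$$
For any Lipschitz map $F'$ such that $F'(0,y,y')=(0,Q'(y))$ near $0$, Fubini's theorem gives
\begin{equation}\label{eq:slice}
\Theta_r(F')\geq c\liminf_{\delta\to0}\delta^{-w}\vol\{y\in Y:\ |y|<c,\ |Q'(y)|\leq\delta\},
\end{equation}
with $c=c(r)>0$. When $Q'=Q$, the last set contains a ball of radius comparable to $\delta^{1/2}$. As $\dim Y=2w+\ex(W,E,V)$, this proves (a), and also (b) when the excess is negative.

In the remaining case $\dim Y=2w$. By Lemma \ref{lem:pairs}(a) there is $y_0\in Y\setminus\{0\}$ such that $Q(y_0)=0$ and $(W_{y_0},Y_{y_0})$ is not $V$-strict. This pair consists of the relation space and the kernel of the admissible map $Q$ at $y_0$. So (a) applies to $Q$ at $y_0$. It gives maps $h^\nu$, $\nu\geq0$, supported in $B_0=B(y_0,|y_0|/4)$, such that $Q+h^\nu$ is admissible and
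$$c_\nu=\liminf_{\delta\to0}\delta^{-w}\vol\{y\in B_0:\ |Q+h^\nu|\leq\delta\}>0.$$
Their $\mathcal C^2$ norms are as small as we wish and tend to $0$. Repeating each term often enough, we arrange that $\sum c_\nu=\infty$. The balls $2^{-\nu}B_0$ are disjoint, so
$$h(y)=\sum_{\nu\geq0}4^{-\nu}h^\nu(2^\nu y)$$
is a $\mathcal C^2$ map of small norm and $Q+h$ is admissible. Since $\dim Y=2w$,
$$\vol\{y\in2^{-\nu}B_0:\ |Q+h|\leq\delta\}=4^{-\nu w}\vol\{y\in B_0:\ |Q+h^\nu|\leq4^\nu\delta\}.$$
Each of these balls thus contributes $c_\nu$, and the right-hand side of \eqref{eq:slice} is infinite for $Q'=Q+h$.

It remains to extend $h$ away from $s=0$. The component $v_j$ of $P$ is a nonnegative quadratic form which vanishes on $Z$. Completing the square, we find a linear map $A_j$ such that this component is at least $V_j(y+A_js)$. We add to it the corresponding component of $\theta\,h(y+A_js)$. To $u_i$, $i\notin D$, we add the corresponding component of $\theta\,h(y)$. Here $\theta$ is fixed before $h$, with support where $F=P$. The resulting map $F'$ is admissible, and $F'(0,y,y')=(0,(Q+h)(y))$ near $0$.
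\end{proof}

\subsection{Holomorphic perturbations}

Consider the closed convex set
$$\mathcal W=\{(t,y)\in\CC\times\CC^d:\ |\Imm y|\leq\Imm t\}.$$

\begin{lemma}\label{lem:extension}
For each complex-valued $h\in\mathcal C^2_c(\RR^d)$ there is a function $\mathcal Eh\in\mathcal C^2(\mathcal W)$, holomorphic in the interior, such that $\|\mathcal Eh\|_{\mathcal C^2}\leq C(d)\|h\|_{\mathcal C^2}$ and
$$\mathcal Eh(0,y)=h(y),\qquad\partial_t\mathcal Eh(0,y)=0\qquad(y\in\RR^d).$$
\end{lemma}
\begin{proof}
By density we may assume that $h$ is smooth. Choose $\mu\in\mathcal C_c^\infty((2,3))$ with integral $1$ and with vanishing moments of orders $1,\dots,d+4$. The entire function $\omega(t)=\int e^{iat}\mu(a)\,da$ satisfies $\omega(t)=1+O(t^{d+5})$ at $0$, and
$$|\omega^{(j)}(t)|\leq C_{j,N}(1+|t|)^{-N}e^{-2\Imm t}\qquad(\Imm t\geq0).$$
Define
$$\mathcal Eh(t,y)=(2\pi)^{-d}\int_{\RR^d}e^{iy\cdot\zeta}\,\omega(t|\zeta|)\,\hat h(\zeta)\,d\zeta.$$
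Only the norm estimate needs a proof, and by continuity we may assume $t\neq0$. Put $b=\Imm y$. A derivative of $\mathcal Eh$ of order at most two is a sum of Fourier multipliers applied to derivatives of $h$ of the same order, evaluated at $\Ree y$. The multipliers are
$$e^{-b\cdot\zeta}\omega(t|\zeta|),\qquad e^{-b\cdot\zeta}\omega'(t|\zeta|)\frac{\zeta_l}{|\zeta|},\qquad e^{-b\cdot\zeta}\omega''(t|\zeta|).$$
A dilation in $\zeta$ preserves the $L^1$ norms of their kernels, so we may assume $|t|=1$. Since $|b|\leq\Imm t$ and $\omega-1$ vanishes to order $d+5$, the multipliers are $\mathcal C^{d+1}$, and their derivatives up to that order are bounded in $L^1$ uniformly in $(t,b)$. The kernels are therefore uniformly $O((1+|x|)^{-d-1})$.
\end{proof}

We next introduce global holomorphic functions which are real coordinates on the torus near $e$. Let $\Delta$ be a small Jordan domain with $\mathcal C^\infty$ boundary in the upper half-plane. We take it symmetric about the imaginary axis, with $\overline\Delta\cap\RR$ a nondegenerate segment. Let $\gamma:\DD\to\Delta$ be a conformal map with $\gamma(1)=0$ and $\gamma(0)\in i\RR$. It extends to a smooth diffeomorphism of the closures. For small real $x$, the function $\gamma(e^{ix})$ is real and odd. Composing with an automorphism of $\DD$ which fixes $\pm1$, we obtain $\gamma(e^{ix})=x+O(x^3)$. We set
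$$\Gamma(z)=(\gamma(z_1),\dots,\gamma(z_d)).$$
Let $P$ be a polynomial whose linear part has positive coefficients. Integrating along the segment from $\Ree y$ to $y$, we see that, if $\Delta$ is small enough,
\begin{equation}\label{eq:pick}
\Imm P(y)\geq\Imm P(\Ree y)+2c|\Imm y|\qquad(y\in\overline\Delta^d)
\end{equation}
for some $c>0$.

\begin{proposition}\label{prop:transfer}
Let $\phi\in\Sd$, let $1\in J\subset I(e)$, and let $F=(u_J,v_J)$ be given by \eqref{eq:uv} at $e$. Assume that all the coefficients of $L_1$ are positive. There is a smooth real function $\ell$ near $0$, with the same $2$-jet as $u_1$, which has the following property. If $\veps$ is small and $F'$ is an $\veps$-modification of $F$ with $u'_1=\ell$ near $0$, then there is $\psi\in\Sd$ such that $\|\psi-\phi\|_{\mathcal C^2}\lesssim\veps$ and, near $0$,
\begin{equation}\label{eq:transfer}
|\psi_j(e^{ix})-\phi_j(e)|\lesssim|u'_j(x)|+v'_j(x)+|u'_1(x)|\qquad(j\in J).
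\end{equation}
\end{proposition}
\begin{proof}
Let $\ell=(L_1+G_1)\circ\Gamma$, and write also $\ell(x)$ for $\ell(e^{ix})$. Near $0$ this function is real, and it has the same $2$-jet as $u_1$. We choose $\Delta$ so small that $|\ell|\leq1/4$ and $\Imm\ell\geq2c|\Imm\Gamma|$ on $\overline\DD^d$. Then $(\ell/c,\Gamma)$ maps $\overline\DD^d$ into $\mathcal W$, and $\DD^d$ into its interior. The function $q=-i\ell+\ell^2$ satisfies
$$\Ree q\geq\tfrac12\Imm\ell+|\ell|^2\geq c|\Imm\Gamma|+|\ell|^2.$$

For $j\in J$, regard $h_j=(u'_j-u_j)+i(v'_j-v_j)$ as a function on $\TT^d$. As $v'_j\geq0$, we have $|\phi_je^{ih_j}|\leq1$ on $\TT^d$. Fix a neighbourhood $\mathcal O$ of $e$ in $\TT^d$ such that $\Gamma$ is a real chart near $\overline{\mathcal O}$. Define $\tilde h_j\in\mathcal C^2_c(\Gamma(\mathcal O))$ by $h_j=\tilde h_j\circ\Gamma$ on $\mathcal O$, and put $H_j=\mathcal E\tilde h_j(\ell/c,\Gamma)$. This function is holomorphic and $\|H_j\|_{\mathcal C^2}\lesssim\veps$. By Lemma \ref{lem:extension} and Taylor's formula,
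$$|H_j-\tilde h_j(\Ree\Gamma)|\lesssim\veps\big(|\Imm\Gamma|+|\ell|^2\big).$$
On $\mathcal O$ we have $\tilde h_j(\Ree\Gamma)=h_j$. On $\TT^d\setminus\mathcal O$ we have $h_j=0$ and $|\Gamma|\geq c'>0$. For small $\veps$, the function $\tilde h_j(\Ree\Gamma)$ vanishes there unless $|\Imm\Gamma|\geq c'/2$. Consequently
$$|H_j-h_j|\leq C\veps\Ree q\qquad\text{on }\TT^d.$$

Define $\psi_j=\phi_j\exp(iH_j-C\veps q)$ for $j\in J$, and $\psi_j=\phi_j$ otherwise. Then $\|\psi-\phi\|_{\mathcal C^2}\lesssim\veps$. On $\TT^d$,
$$\psi_j=\phi_je^{ih_j}\cdot\exp\big(i(H_j-h_j)-C\veps q\big),$$
and both factors have modulus at most $1$. Since $|\psi_j(0)|<1$, the maximum principle gives $\psi\in\Sd$. Near $e$, the first factor is $\phi_j(e)\exp(iu'_j-v'_j)$ and the second is $1+O(|\ell|)$. This proves \eqref{eq:transfer}.
\end{proof}

\section{Volume estimates for tents}\label{sec:volume}

In this section, admissible maps have the form $F=(u_1,\dots,u_k,v_0,v_1,\dots,v_k)$. Tents are formed with the indices $1,\dots,k$. The extra function $v_0$ records a gain, which is needed both in the induction and for compactness. At a point $x_0$ we set $I=\{j\geq1:\ v_j(x_0)=0\}$. We define $\Lambda$, $K$ and (S) from the Taylor expansions at $x_0$ of $u_j,v_j$, $j\in I$.

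We say that $F^0$ has \emph{property $(P_\tau)$ at $x_0$} if the following holds for each small closed ball $B$ centred at $x_0$. There are a neighbourhood $U\subset B$ of $x_0$ and constants $M,C$ such that every admissible $F$ close enough to $F^0$ in $\mathcal C^2(B)$ satisfies
\begin{equation}\label{eq:P}
\vol\big(U\cap T_M(\Omega)\cap\{v_0\leq\kappa\}\big)\leq C\min(1,\kappa)^\tau\vol(\Omega)
\end{equation}
for all open $\Omega\subset\RR^k$ and all $\kappa>0$. Property $(P_0)$ does not depend on $v_0$.

\begin{theorem}\label{thm:volume}
Let $F^0$ be admissible near $x_0\in\RR^n$ and satisfy {\rm(S)} at $x_0$.
\begin{enumerate}[(a)]
\item $F^0$ has property $(P_0)$ at $x_0$.
\item Suppose in addition that $v^0_0(x_0)>0$, or that $v^0_0(x_0)=0$ and $(\Lambda,K)$ is $V_0$-strict. Then $F^0$ has property $(P_{1/4})$ at $x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both statements by induction on $k$. We write $\tau=0$ in (a) and $\tau=1/4$ in (b), and we normalize $x_0=0$ and $u^0(0)=0$. For $k=0$, (a) is trivial and (b) is covered by Step 3. If $v_0^0(0)>0$, then (b) follows from (a), because the set in \eqref{eq:P} is empty for small $U$ and $\kappa$. So in (b) we assume $v_0^0(0)=0$. In (a) we take $v_0=v_1+\dots+v_k$ for all the maps considered.

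\medskip

{\bf Step 1: $v_j^0(0)>0$ for some $j\geq1$.} Say $j=k$. For $x$ near $0$ and $F$ near $F^0$, the interval $[u_k(x)-v_k(x),u_k(x)+v_k(x)]$ contains a fixed interval. Let $t$ belong to the latter, and let $\Omega^t\subset\RR^{k-1}$ be the corresponding slice of $\Omega$. If $x\in T_M(\Omega)$, then $x$ lies in the tent over $\Omega^t$ of the map obtained by deleting $(u_k,v_k)$. This deletion does not affect the hypotheses. We apply the induction hypothesis and integrate in $t$.

\medskip

{\bf Step 2: $F^0(0)=0$ and $\mathrm du^0(0)\neq0$.} There are finitely many orderings of the indices. So it is enough to prove \eqref{eq:P} on the set $X=\{v_1\leq\dots\leq v_k\}$. Let $D$ be the set of indices $j$ such that $L_j$ is not in the span of $L_1,\dots,L_{j-1}$. Then $D\neq\varnothing$, and the relations of Section \ref{sec:adapted} satisfy $\supp\lambda^i\subset\{1,\dots,i\}$. Hence
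$$\tilde v_i:=\frac1k\sum_{j\in\supp\lambda^i}v_j\leq v_i\quad\text{on }X\qquad(i\notin D).$$

For $F$ near $F^0$, the map $x\mapsto(s,y)=(u_D(x),\pi x)$ has an inverse on a fixed product of closed balls. This inverse depends continuously on $F$ in the $\mathcal C^2$ topology. For fixed $s$, consider
$$F_s=\big((u_i)_{i\notin D},\ v_0,\ (\tilde v_i)_{i\notin D}\big)$$
as an admissible map of $y\in K$. It tends to $F^0_0$ in $\mathcal C^2$ as $(F,s)\to(F^0,0)$.

Let us check the hypotheses for $F^0_0$. By \eqref{eq:adapted} its differential vanishes at $0$. Identify $\mu=(\mu_i)_{i\notin D}$ with $\lambda=\sum\mu_i\lambda^i\in\Lambda$. Then $F^0_0$ has the same test pairs as $F^0$, and the same forms $G_\lambda$ and $V_0$ on $K$. Moreover $\supp\lambda\subset\bigcup_{\mu_i\neq0}\supp\lambda^i$. Thus the nonnegative form which (S) attaches to $W$ for $F_0^0$ is at least $V_{\supp W}/k$. By Lemma \ref{lem:pairs}(b), $F^0_0$ satisfies the hypotheses of the theorem, with fewer than $k$ components.

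If the point $(s,y)$ belongs to $X\cap T_M(\Omega)$, then $y$ lies in the tent of $F_s$ over the slice of $\Omega$ at $t_D=s$. We apply the induction hypothesis to $F_s$ and integrate in $s$.

\medskip

{\bf Step 3: $F^0(0)=0$ and $\mathrm du^0(0)=0$.} Steps 3 and 4 are carried out first for (a). Step 3 is then repeated for (b), and may use (a) for the same $k$.

We now have $F^0=Q+o(|x|^2)$, where $Q=(G_1,\dots,G_k,V_0,\dots,V_k)$, and $(\Lambda,K)=(\RR^k,\RR^n)$. Let $Z=\rad(\Lambda,K,V_0+V_I)$. If $(W,E)$ is a test pair of $F^0|_{Z^\perp}$, then $(W,E+Z)$ is one of $F^0$. By Lemma \ref{lem:pairs}(a), this restriction satisfies the same hypotheses as $F^0$. The restrictions of $F$ to nearby translates of $Z^\perp$ are close to it. By Fubini's theorem we may therefore assume that $Z=0$. Then
$$|\mathrm dQ(x)|\geq3c|x|$$
for some $c\in(0,1]$. Also $n\geq2k$ in (a), and $n>2k$ in (b).

For an admissible map $H=(u,v)$, put $m_H=|\mathrm dH|+|v|^{1/2}$.

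\medskip

{\bf Fact.} \emph{There are $\veps_1,M,C$ with the following property. Let $H$ be admissible on $\{|y|\leq2\}$, with $|H(0)|\leq1$, $|\mathrm dH(0)|\leq1$ and $\|\mathrm d^2H-\mathrm d^2Q\|_\infty\leq\veps_1$. Then $H$ satisfies \eqref{eq:P} with $U$ replaced by $\{|y|\leq1:\ m_H(y)\geq c/2\}$.}

\medskip

To see this, consider the couples $(P,y)$ such that $P$ satisfies these assumptions with $\veps_1=0$, $|y|\leq1$ and $m_P(y)\geq c/2$. They form a compact set. The quadratic forms of $P$ at $y$ are those of $Q$. A test pair of $P$ at $y$ satisfies $\codim E+\dim W\leq k$, so it is a test pair of $F^0$ at $0$. Hence $P$ satisfies the hypotheses of the theorem at $y$.

A nonnegative function has zero differential at an interior zero. So $m_P(y)>0$ forces $v(y)\neq0$ or $\mathrm du(y)\neq0$. Steps 1 and 2 then show that $P$ has $(P_\tau)$ at $y$, except when $v_0$ is the only component of $v$ which is positive at $y$. That case occurs only in (b), where it follows from (a).

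Finitely many of the resulting neighbourhoods, in the variables $(H,y)$, cover our compact set. They also cover all the couples $(H,y)$ of the Fact if $\veps_1$ is small. Indeed, a sequence of such couples with $\veps_1\to0$ has a subsequence which converges to some $(P,y)$. Adding the finitely many estimates proves the Fact.

\medskip

We may assume $\veps_1\leq c$. Choose $r$ small, and then $F$ so close to $F^0$ that $m_F(0)\leq r$ and $\|\mathrm d^2F-\mathrm d^2Q\|\leq\veps_1$ on $\{|x|\leq5r\}\subset B$. Let $U=\{|x|\leq r\}$, and let $m_F$ attain its minimum $m_*$ over $U$ at $x_*$. For $x\in U$,
$$2m_F(x)\geq m_F(x)+m_F(x_*)\geq|\mathrm dF(x)-\mathrm dF(x_*)|\geq2c|x-x_*|.$$
For $\rho=2r,r,r/2,\dots$ with $\rho\geq m_*$, set
\begin{align*}
U_\rho&=\{x\in U:\ \rho/2<\max(m_*,|x-x_*|)\leq\rho\},\\
H_\rho(y)&=\rho^{-2}\big(u(x_*+\rho y)-u(x_*),\ v(x_*+\rho y)\big).
\end{align*}
The sets $U_\rho$ cover $U\setminus\{x_*\}$. We have $|H_\rho(0)|,|\mathrm dH_\rho(0)|\leq m_*/\rho\leq1$. If $x=x_*+\rho y\in U_\rho$, then $m_{H_\rho}(y)=m_F(x)/\rho\geq c/2$. Applying the Fact to $H_\rho$ and scaling back, we get
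\begin{equation}\label{eq:shell}
\vol\big(U_\rho\cap T_M(\Omega)\cap\{v_0\leq\kappa\}\big)\leq C\rho^{n-2k}\min(1,\kappa/\rho^2)^\tau\vol(\Omega).
\end{equation}
If $n>2k$, then $n-2k-2\tau>0$, and summing over $\rho$ gives \eqref{eq:P}.

\medskip

{\bf Step 4: statement (a) when $n=2k$.} We keep the notations of Step 3. The sum of the estimates \eqref{eq:shell} may now diverge, so we shall assign different parts of $\Omega$ to different parts of $U$.

Let $\mathcal A=\{1/2\leq|y|\leq1\}$. Since $\mathrm dQ\neq0$ on $\mathcal A$, the map $Q$ has $(P_0)$ at each point of $\mathcal A$, as in the proof of the Fact. If $y\in\mathcal A$ and $Q(y)=0$, then $y$ is a nontrivial zero for the pair $(W,E)=(\RR^k,\RR^n)$, whose excess is $0$. The relation space and the kernel of $Q$ at $y$ form the pair $(W_y,E_y)$, which is $V_0$-strict by (S). By Step 2, $Q$ has $(P_{1/4})$ at $y$. Near the other points of $\mathcal A$, maps close to $Q$ stay away from $0$. By compactness, after increasing $M$, every admissible $H=(u,v)$ close enough to $Q$ satisfies
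\begin{equation}\label{eq:annulus}
\vol\big(\mathcal A\cap T_M(\Omega)\cap\{|u|_\infty+v_0\leq\kappa\}\big)\leq C\kappa^{1/4}\vol(\Omega)\qquad(\kappa>0).
\end{equation}

This applies to $H_\rho$ whenever $\rho\geq Am_*$, provided $\veps_1$ was chosen small and $A>2$ is a large constant. The number of the other values of $\rho$ is bounded in terms of $A$, and \eqref{eq:shell} takes care of them. Let $X$ be the union of the sets $U_\rho$ with $\rho\geq Am_*$. Translate so that $u(x_*)=0$, and put
$$g=|u|_\infty+v_0,\qquad X_s=X\cap\{s/2<g\leq s\}\quad(s\in2^{\mathbb Z}).$$
By \eqref{eq:annulus}, $X\cap\{g=0\}$ is a null set. As $g\lesssim\rho^2$ on $U_\rho$, the same estimate gives
\begin{equation}\label{eq:level}
\vol(X_s\cap T_M(\Omega))\lesssim\sum_{\rho^2\gtrsim s}(s/\rho^2)^{1/4}\vol(\Omega)\lesssim\vol(\Omega),
\end{equation}
uniformly in $s$.

Let $M'=M+8kM(M+1)$ and $\Omega_s=\Omega\cap\{s/5<|t|_\infty<4Ms\}$. Take $x\in X_s\cap T_{M'}(\Omega)$. The rectangle $R_M(x)$ lies in $\{|t|_\infty\leq Ms\}$. There are two cases.
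\begin{itemize}
\item If $(M+1)v_0(x)\leq s/4$, then $|t|_\infty>s/4$ on $R_M(x)$. So $R_M(x)\subset\Omega_s$.
\item Otherwise $v_j(x)>s/(4k(M+1))$ for some $j\geq1$. Let $e_j$ be the $j$-th basis vector. Then $R_M(x)+2Mse_j$ lies in $R_{M'}(x)$ and in $\{Ms\leq|t|_\infty\leq3Ms\}$. So it lies in $\Omega_s$.
\end{itemize}
Therefore
$$X_s\cap T_{M'}(\Omega)\subset T_M(\Omega_s)\cup\bigcup_{j=1}^kT_M(\Omega_s-2Mse_j).$$
By \eqref{eq:level}, $\vol(X_s\cap T_{M'}(\Omega))\lesssim\vol(\Omega_s)$. The sets $\Omega_s$ have bounded overlap, and summing over $s$ ends the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume that (S) holds at every contact point, and let $\xi\in\TT^d$. For $\psi$ near $\phi$ and $j\in I(\xi)$, write $\psi_j(\xi e^{ix})=\phi_j(\xi)e^{iu_j-v_j}$ near $x=0$. This defines an admissible map which is $\mathcal C^2$-close to that of $\phi$. The other components of $\psi$ stay in a fixed compact subset of $\DD$. By Theorem \ref{thm:volume}(a) and Lemma \ref{lem:tent}, $\xi$ has a neighbourhood $U_\xi$ in $\TT^d$ such that
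$$\int_{U_\xi}|f\circ\psi|^pd\sigma_d\leq C_\xi\|f\|_p^p$$
for all polynomials $f$ and all $\psi$ near $\phi$. A finite covering of $\TT^d$ and the density of the polynomials give (1).

\medskip

Now let $\phi$ be stably continuous. After a rotation, the contact point to be examined is $e$. Let $k=|I|$. We start with two reductions. For $t>0$, the map
$$\chi_t(z)=\exp\Big(it\sum_l\gamma(z_l)\Big)\,z$$
belongs to $\Sd$ and fixes $e$, and $\phi\circ\chi_t\to\phi$ in $\Sd$ as $t\to0$. So $\phi\circ\chi_t$ is stably continuous for small $t$. Near $e$, $\chi_t$ restricts to a local diffeomorphism of $\TT^d$, with differential $x\mapsto x+t(\sum x_l)e$. The forms $L_j$, $V_j$ and $G_\lambda$, $\lambda\in\Lambda$, are composed with this isomorphism, which affects none of our conditions. We may therefore assume that all the coefficients of all the $L_j$ are positive.

Proposition \ref{prop:transfer} then applies, with any element of $I$ in the role of the index $1$. By \eqref{eq:cutoff}, a first modification of $F=(u_I,v_I)$ makes $u_1=\ell$ near $0$ without changing the $2$-jet. Thus any further small modification which keeps $u_1$ yields a symbol $\psi$, close to $\phi$, which satisfies \eqref{eq:transfer}.

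Suppose that (N) fails. Lemma \ref{lem:flatten}(b) gives symbols $\psi$ arbitrarily close to $\phi$ such that
$$\delta^{-k}\sigma_d\big(\{|\psi_j-\phi_j(e)|\leq\delta,\ j\in I\}\big)\longrightarrow\infty\qquad(\delta\to0).$$
This contradicts Lemma \ref{lem:box}. Hence (N) holds, and so does (S) if the point is balanced.

Suppose finally that $k\geq d-1$ and that (S) fails. Then $c=\dim\Lambda\geq1$, and (N) gives
$$2c\leq\dim K=d-k+c\leq c+1.$$
So $\Lambda=\RR\lambda$, $\dim K=2$, and $(\Lambda,K)$ is the only test pair with $W\neq0$. The set $J=\supp\lambda$ has at least two elements, say $1$ and $2$. As $(\Lambda,K)$ is not $V_J$-good, $K$ has a basis $(y_0,y_1)$ with $G_\lambda(y_0)=V_J(y_0)=0$.

Take adapted coordinates $(s,ay_0+by_1)$ with $D=I\setminus\{2\}$, and replace $F$ near $0$ by its Taylor polynomial of degree two in these coordinates. Put $\delta_j=\delta$ for $j\in J$ and $\delta_j=\delta^{3/4}$ for $j\in I\setminus J$. Consider the set where
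$$|s_j|\leq\delta_j\ (j\in D),\qquad|a|\leq\delta^{3/8},\qquad|b|\leq\delta^{1/2},\qquad|ab|\leq\delta.$$
Its volume is $\gtrsim\log(1/\delta)\prod_{j\in I}\delta_j$. On this set $a^2\leq\delta^{3/4}$, and all the other quadratic monomials are $O(\delta)$. For $j\in J$, the monomial $a^2$ does not occur in $u_j$ or $v_j$, by \eqref{eq:adapted}, and the linear part of $u_j$ only involves the $s_l$ with $l\in J$. Hence $|u_j|+v_j\lesssim\delta_j$ on the set, for all $j\in I$. As $\delta_1$ is the smallest radius, \eqref{eq:transfer} again contradicts Lemma \ref{lem:box}. This proves (2). \qed

\section{Examples}\label{sec:examples}

For a single relation, goodness is a matter of signatures.

\begin{lemma}\label{lem:line}
Let $\lambda\neq0$, and let $(a,b)$ be the signature of $G_\lambda$ on $E\cap\ker V$. The pair $(\RR\lambda,E)$ is $V$-good if and only if $\rank(V|_E)+\max(a,b)\geq2$.
\end{lemma}
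\begin{proof}
Let $Z$ be the radical. If $\dim E/Z=2$ and $y$ is a nontrivial zero, then $(W_y,E_y)=(0,Z+\RR y)$ has excess $0$. So the pair is good exactly when $\dim E/Z\geq3$, or $\dim E/Z=2$ and there is no nontrivial zero. This always holds if $\rank(V|_E)\geq2$. If the rank is $1$, it holds if and only if $G_\lambda$ does not vanish identically on the hyperplane $E\cap\ker V$. If the rank is $0$, it holds if and only if $G_\lambda$ is definite on a plane.
\end{proof}

\begin{proposition}\label{prop:explicit}
Consider a contact point with $k=|I|$ and $c=\dim\Lambda\geq1$.
\begin{enumerate}[(a)]
\item If all the $V_j$ are definite on $K$, then {\rm(S)} is equivalent to $k+c\leq d$.
\item If all the $V_j$ vanish on $K$, then {\rm(S)} holds if and only if each $G_\lambda$, $\lambda\in\Lambda\setminus\{0\}$, is definite on some subspace of $K$ of dimension $c+1$.
\item If $\Lambda=\RR\lambda$ and $V=V_{\supp\lambda}$, then {\rm(S)} is equivalent to $\rank(V|_K)+\max(a,b)\geq2$, where $(a,b)$ is the signature of $G_\lambda$ on $K\cap\ker V$.
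\end{enumerate}
\end{proposition}
\begin{proof}
In (a), a test pair with $w=\dim W\geq1$ has no nontrivial zero. Its excess is $\dim E-2w$, whose least value is $d-k-w$. Statement (c) is Lemma \ref{lem:line}.

For (b), suppose first that both indices of some $G_\lambda|_K$ are at most $c$. There is a hyperplane on which each nonzero index drops by one. In the indefinite case, take the orthogonal of an isotropic vector outside the kernel, and in the semidefinite case take a hyperplane containing the kernel. After at most $c-1$ such cuts we reach a test pair $(\RR\lambda,E)$ on which both indices are at most $1$. It is not good.

Conversely, assume the condition in (b), and let $(W,E)$ be a test pair with $w=\dim W\geq1$. Each $G_\lambda|_E$, $\lambda\in W\setminus\{0\}$, has an index at least $w+1$. For $w=1$ we use Lemma \ref{lem:line}. For $w\geq2$, the connected set $W\setminus\{0\}$ is covered by the two open sets where the positive, resp. negative, index is at least $w+1$. They are exchanged by $\lambda\mapsto-\lambda$, so they meet. Thus some $G_\lambda|_E$ has rank at least $2w+2$, and the excess is positive.
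\end{proof}

\begin{example}[The tridisc]
Let $d=3$. If $|I|=3$, (S) says that $\mathrm d\phi(\xi)$ is invertible. Let $|I|=2$, with dependent gradients and $\phi_j(\xi)=1$ for $j\in I$. Up to $o(|x|^2)$, we have $\Ree\phi_j=1-V_j-L_j^2/2$ and $\Imm\phi_j=L_j+G_j$. The invariants of \cite{Bay23} are therefore $s=1+\rank(V_I|_K)$ and, up to order, $r=(a,b)$. Condition (S) reads $s+\max(a,b)\geq3$, which gives the three cases of \cite[Theorem 2.1]{Bay23}. For $\mathcal C^3$ symbols these conditions are shown there to be necessary for continuity on $H^2(\DD^3)$. For such symbols, continuity and stable continuity are thus equivalent.
\end{example}

By \eqref{eq:pick}, $\exp(iP\circ\Gamma)$ maps $\DD^d$ into $\DD$ for small $\Delta$, provided the linear part of $P$ has positive coefficients and $\Imm P\geq0$ on $\RR^d$. Its contact points are those where $\Gamma$ is real and $\Imm P\circ\Gamma=0$. At each of them, $\Gamma|_{\TT^d}$ has the jet of a real chart. This gives many examples.

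\begin{example}[A nontrivial zero]
Let $d=5$, $a\in\RR$ and
$$P_1=y_1+\dots+y_5+i(y_1^2+y_2^2+y_3^2),\qquad P_2=P_1+y_1y_4,\qquad P_3=P_1+ay_2y_4.$$
Put $\phi_j=\exp(iP_j\circ\Gamma)$ for $j\leq3$ and $\phi_4=\phi_5=0$. Then $\phi$ is stably continuous if and only if $a\neq0$.

Indeed, $e$ is balanced and $(y_1,\dots,y_4)$ are coordinates on $K$. The test pairs with $\dim W=1$ are good by Lemma \ref{lem:line}. The pair $(\Lambda,K)$ has excess $0$, and its nontrivial zeros are the nonzero points of the $y_4$-axis. If $a\neq0$, then $W_y=0$ and $E_y=\{y_1=y_2=0\}$, which is a strict pair. If $a=0$, then $W_y$ is a line and $E_y=\{y_1=0\}$, and this pair has excess $0$. For $a\neq0$, the other contact points have either independent gradients or the same data as $e$, up to a change of coordinates.
\end{example}

\begin{example}[Continuity without stability]\label{ex:four}
Let $d=4$, $N\in\{4,6\}$,
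$$P=y_1+\dots+y_4+i(y_1^2+y_2^N+y_3^N),\qquad\varphi=\exp(iP\circ\Gamma),$$
and $\phi=(\varphi,\varphi,0,0)$. The two symbols have the same contact points, and the same derivatives up to order three there. The restriction of $H^2(\DD^2)$ to the diagonal is the Bergman space \cite{Ru69}. So, by \cite{Ha75}, $C_\phi$ is continuous on $H^2(\DD^4)$ if and only if
$$\sup_{\eta\in\TT}\sigma_4(\{|\varphi-\eta|\leq\delta\})\lesssim\delta^2.$$
By \eqref{eq:pick}, on this set $|y_1|\lesssim\delta^{1/2}$ and $|y_2|,|y_3|\lesssim\delta^{1/N}$, and these values determine $y_4$ up to $O(\delta)$. The supremum is thus $O(\delta^{3/2+2/N})$, and $\eta=1$ shows that this is sharp. Hence $C_\phi$ is continuous for $N=4$ and not for $N=6$. By Proposition \ref{prop:explicit}(c), neither symbol is stably continuous.
\end{example}

\begin{remark}
With $v=0$, Lemma \ref{lem:flatten}, Theorem \ref{thm:volume} and Proposition \ref{prop:explicit}(b) give a statement of real analysis. Let $u:\RR^n\to\RR^k$, $n\geq k$, be $\mathcal C^2$, with rank $k-c$ at $0$. All maps $\mathcal C^2$-close to $u$ send Lebesgue measure on some fixed neighbourhood of $0$ to a bounded density if and only if every $G_\lambda|_K$, $\lambda\in\Lambda\setminus\{0\}$, has an index larger than $c$. Similar comparisons of index and corank appear in second order open mapping theorems \cite[Chapter 20]{AS04}. Rank conditions on real pencils are used in \cite{RM18} to control the singular integral of a system of quadrics.
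\end{remark}

\section{Compactness}\label{sec:compact}

\subsection{A local criterion}

For $X\subset\TT^d$, let $a_\psi(X)$ be the supremum of $\int_X|f\circ\psi|^pd\sigma_d$ over the polynomials $f$ with $\|f\|_p\leq1$.

\begin{lemma}\label{lem:compact}
Let $\psi\in\Sd$. Assume that each contact point $\xi$ of $\psi$ has a neighbourhood $U$ in $\TT^d$ such that
$$a_\psi\big(U\cap\{|\psi_j|\geq1-\kappa,\ j\in I(\xi)\}\big)\longrightarrow0\qquad(\kappa\to0).$$
Then $C_\psi$ is compact on $H^p(\DD^d)$.
\end{lemma}
\begin{proof}
For $J\neq\varnothing$, let $X(J,\kappa,\kappa')$ be the subset of $\TT^d$ where $|\psi_j|\geq1-\kappa$ for $j\in J$ and $|\psi_j|\leq1-\kappa'$ for $j\notin J$. Fix $\kappa'>0$ and let $\kappa\to0$. These compact sets decrease to a set of contact points with $I(\xi)=J$. By a finite covering, $a_\psi(X(J,\kappa,\kappa'))\to0$.

Given $\veps>0$, we can thus choose successively $1>\kappa_{d+1}>\kappa_d>\dots>\kappa_1>0$ such that $a_\psi(X(J,\kappa_{|J|},\kappa_{|J|+1}))\leq\veps$ for all $J\neq\varnothing$. These sets cover $\{\max_j|\psi_j|\geq1-\kappa_1\}$. To see this, take at a given point the largest $m$ such that at least $m$ components have modulus at least $1-\kappa_m$, and let $J$ consist of $m$ such components. Hence
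$$\|C_\psi f\|_p^p\leq\sup_{(1-\kappa_1)\DD^d}|f|^p+2^d\veps\|f\|_p^p,$$
first for polynomials and then on $H^p$. Compactness follows from Montel's theorem.
\end{proof}

\subsection{Stable compactness}

For $\varnothing\neq J\subset I(\xi)$, define $\Lambda_J$ and $K_J$ like $\Lambda$ and $K$, using only the indices in $J$. We consider the following condition at $\xi$.
\begin{itemize}
\item[(C)] For every nonempty $J\subset I(\xi)$, the pair $(\Lambda_J,K_J)$ is $V_J$-strict.
\end{itemize}

\begin{theorem}\label{thm:stablecompact}
Let $\phi\in\Sd$. If $\phi$ is stably compact, then {\rm(C)} holds at every contact point. If {\rm(C)} and {\rm(S)} hold at every contact point, then $\phi$ is stably compact. If all the contact points are tame, {\rm(C)} alone is necessary and sufficient.
\end{theorem}
\begin{proof}
Suppose that $\phi$ is stably compact and that (C) fails for some $J$. We make the two reductions of Section \ref{sec:proof}, and apply Lemma \ref{lem:flatten}(a) and Proposition \ref{prop:transfer} to $(u_J,v_J)$. We obtain symbols $\psi$ arbitrarily close to $\phi$ with
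$$\sigma_d\big(\{|\psi_j-\phi_j(e)|\leq\delta,\ j\in J\}\big)\gtrsim\delta^{|J|}.$$
This contradicts Lemma \ref{lem:box}.

Assume now (C) and (S). If $(W,E)\preceq(\Lambda_J,K_J)$, then $(W,E\cap K)\preceq(\Lambda,K)$. By Lemma \ref{lem:pairs}(b), each subfamily $(u_J,v_J)$ satisfies (S). So Theorem \ref{thm:volume}(b) applies to it, with $v_0=\sum_{j\in J}v_j$. We get a finite covering of $\TT^d$ by open sets $U_\xi$ with the following properties, for all $\psi$ near $\phi$. On $U_\xi$ we have $|\psi_j|<1$ for $j\notin I(\xi)$, and \eqref{eq:P} holds there with $\tau=1/4$ for every nonempty $J\subset I(\xi)$. Let $\xi'\in U_\xi$ be a contact point of $\psi$, and let $J\subset I(\xi)$ be its set of indices. By Lemma \ref{lem:tent}, the quantity in Lemma \ref{lem:compact} is $O(\kappa^{1/4})$ on a neighbourhood of $\xi'$. So $C_\psi$ is compact.

Finally, (C) implies (N), hence (S) at a balanced point. If $|I|\geq d-1$, then (C) gives $2\dim\Lambda<\dim K\leq\dim\Lambda+1$. So $\Lambda=0$, and (S) holds.
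\end{proof}

\subsection{The bidisc and the tridisc}

When the gradients are independent, the compactness of a single operator can be described exactly. It is governed by the size of the boundary fibres, which plays the part of the singular mass of the Aleksandrov--Clark measures in one variable \cite{CM97}. Below, $\mathcal H^m$ is the $m$-dimensional Hausdorff measure, and $\mathcal H^0$ is the counting measure.

\begin{theorem}\label{thm:fibres}
Let $\phi\in\Sd$, and assume that the forms $L_j$, $j\in I(\xi)$, are independent at each contact point $\xi$. Then $C_\phi$ is compact on $H^p(\DD^d)$ if and only if
\begin{equation}\label{eq:fibres}
\mathcal H^{d-|J|}\big(\{\zeta\in\TT^d:\ \phi_J(\zeta)=\eta\}\big)=0\qquad\text{for all }J\neq\varnothing\text{ and all }\eta\in\TT^J.
\end{equation}
\end{theorem}
\begin{proof}
Let $\varnothing\neq J\subset I(\xi)$. Near $\xi$, use coordinates $(s,y)$ with $s=u_J$, ranging over a product of closed balls. Let $v_0=\sum_{j\in J}v_j$. In this chart, the fibres in \eqref{eq:fibres} are the sets $\{s\}\times A_s$, where $A_s=\{y:\ v_0(s,y)=0\}$.

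If \eqref{eq:fibres} fails, we can choose $\xi$ and $J$ so that $\vol(A_0)>0$. On $\{|s|\leq\delta\}\times A_0$ we have $|\phi_J-\phi_J(\xi)|\lesssim\delta$, and this set has volume $\gtrsim\delta^{|J|}$. By Lemma \ref{lem:box}, $C_\phi$ is not compact.

If \eqref{eq:fibres} holds, take $J=I(\xi)$ and put $\alpha(\kappa)=\sup_s\vol\{y:\ v_0(s,y)\leq\kappa\}$. If $s_\nu\to s$ and $\kappa_\nu\to0$, the sets $\{v_0(s_\nu,\cdot)\leq\kappa_\nu\}$ eventually lie in any given neighbourhood of the compact null set $A_s$. Hence $\alpha(\kappa)\to0$ as $\kappa\to0$. Since $T_1(\Omega)\subset\{s\in\Omega\}$, we have in the chart
$$\vol(T_1(\Omega)\cap\{v_0\leq\kappa\})\lesssim\alpha(\kappa)\vol(\Omega).$$
We conclude by Lemmas \ref{lem:tent} and \ref{lem:compact}.
\end{proof}

\begin{corollary}\label{cor:compact}
Let $d\leq3$ and $\phi\in\Sd$. Then $C_\phi$ is compact on $H^p(\DD^d)$ if and only if the gradients $\nabla\phi_j(\xi)$, $j\in I(\xi)$, are independent at every contact point and \eqref{eq:fibres} holds.
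\end{corollary}
\begin{proof}
It only remains to see that independence is necessary. Suppose that the $k=|I|$ forms $L_j$ have rank $r<k$ at $\xi$. Then $k\geq2$, and so $(d+r)/2\leq(k+2)/2\leq k$. The set where $|x|\leq\delta^{1/2}$ and $|L_j(x)|\leq\delta$ for all $j\in I$ has volume $\gtrsim\delta^{(d+r)/2}\geq\delta^k$. On this set $|\phi_I(\xi e^{ix})-\phi_I(\xi)|\lesssim\delta$. By Lemma \ref{lem:box}, $C_\phi$ is not compact.
\end{proof}

\begin{remark}
We have not determined the exact condition for stable continuity at contact points which are not tame. They occur only for $d\geq5$. At such a point a proper subfamily of the gradients is dependent, and the corresponding form $V_J$ vanishes in a direction of $K$ in which $V_I$ does not. The last part of Section \ref{sec:proof} suggests that boxes with several different radii then have to be taken into account.
\end{remark}

\begin{thebibliography}{KSZ08}

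\bibitem[AS04]{AS04}
A.~Agrachev and Yu.~Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.

\bibitem[Bay11]{Bay11}
F.~Bayart, \emph{Composition operators on the polydisk induced by affine maps}, J. Funct. Anal. \textbf{260} (2011), 1969--2003.

\bibitem[Bay23]{Bay23}
F.~Bayart, \emph{Composition operators on the Hardy space of the tridisc}, arXiv:2312.02565.

\bibitem[BD26]{BD26}
F.~Bayart and A.~Dorval, \emph{Composition operators on weighted Bergman spaces of the polydisc}, arXiv:2601.19308.

\bibitem[Car74]{Ca74}
L.~Carleson, \emph{A counter example for measures bounded on $H^p$ for the bi-disc}, Institut Mittag-Leffler, Report No.~7, 1974.

\bibitem[Cha79]{Ch79}
S.-Y.~A. Chang, \emph{Carleson measure on the bi-disc}, Ann. of Math. \textbf{109} (1979), 613--620.

\bibitem[CM97]{CM97}
J.~Cima and A.~Matheson, \emph{Essential norms of composition operators and Aleksandrov measures}, Pacific J. Math. \textbf{179} (1997), 59--64.

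\bibitem[Dor26]{Do26}
A.~Dorval, \emph{Compactness of composition operator on weighted Bergman spaces of the polydisc}, arXiv:2606.29969.

\bibitem[FP78]{FP78}
C.~Fefferman and D.~H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 4673--4674.

\bibitem[Has75]{Ha75}
W.~Hastings, \emph{A Carleson measure theorem for Bergman spaces}, Proc. Amer. Math. Soc. \textbf{52} (1975), 237--241.

\bibitem[Kos23]{Ko23}
\L.~Kosi\'nski, \emph{Composition operators on the polydisc}, J. Funct. Anal. \textbf{284} (2023), 109801.

\bibitem[KSZ08]{KSZ08}
H.~Koo, M.~Stessin, and K.~Zhu, \emph{Composition operators on the polydisc induced by smooth symbols}, J. Funct. Anal. \textbf{254} (2008), 2911--2925.

\bibitem[RM18]{RM18}
S.~L. Rydin Myerson, \emph{Quadratic forms and systems of forms in many variables}, Invent. Math. \textbf{213} (2018), 205--235.

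\bibitem[Rud69]{Ru69}
W.~Rudin, \emph{Function theory in polydiscs}, W.~A. Benjamin, 1969.

\bibitem[SS84]{SS84}
R.~Saerens and E.~L. Stout, \emph{Differentiable interpolation on the polydisc}, Complex Variables Theory Appl. \textbf{2} (1984), 271--282.

\bibitem[Wog88]{Wo88}
W.~Wogen, \emph{The smooth mappings which preserve the Hardy space $H^2(B_n)$}, Oper. Theory Adv. Appl., vol.~35, Birkh\"auser, 1988, pp.~249--263.

\end{thebibliography}
\end{document}
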